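\documentclass[oneside,english]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathrm F}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\s}{\mathsf s}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Noncommutative Littlewood-Paley-Stein inequalities]{Optimal orders of the constants in the noncommutative Littlewood-Paley-Stein inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
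Let $\{T_t\}_{t>0}$ be a completely positive sub-Markov semigroup on a semifinite von Neumann algebra $\M$. Let $\{P_t\}_{t>0}$ be its subordinated Poisson semigroup and $\F$ the projection onto its fixed points. We prove that for $1<p<\infty$ and $x\in L_p(\M)$,
\[
p^{-1}\|x-\F x\|_p\lesssim\|x\|_{p,P}\lesssim\max\{p,p'\}\|x\|_p,
\]
where $\|\cdot\|_{p,P}$ is the square function norm of $\{P_t\}_{t>0}$. Both orders are optimal as $p\to1$ and as $p\to\infty$. This settles the three cases left open by Wei and Zhang, and uses neither symmetry nor a dilation.

The first inequality remains true for $p=1$. Moreover, for $1\le p<2$ the two usual definitions of the square function norm are equivalent with absolute constants.
\end{abstract}

\maketitle

\section{Introduction}

This article continues the work of Wei and Zhang \cite{WZ} on the growth in $p$ of the best constants in the noncommutative Littlewood-Paley-Stein inequalities. They found the optimal order of one of the two constants as $p\to\infty$. We determine the optimal orders of both constants at both ends of the range.

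We begin with the classical picture. Let $\{T_t\}_{t>0}$ be a symmetric diffusion semigroup on a measure space, and let $\F$ be the projection onto its fixed points. The subordinated Poisson semigroup is
\begin{equation}\label{sub}
P_t=\int_0^\infty\rho_t(s)T_s\,ds,\qquad \rho_t(s)=\frac{t}{2\sqrt\pi}\,s^{-3/2}e^{-t^2/4s}.
\end{equation}
Stein \cite{S} proved that for $1<p<\infty$,
\[
a_p^{-1}\|f-\F f\|_p\le\bigg\|\Big(\int_0^\infty|t\partial P_tf|^2\frac{dt}t\Big)^{1/2}\bigg\|_p\le b_p\|f-\F f\|_p.
\]
The orders of $a_p$ and $b_p$ are now known. Xu \cite{X} showed that $b_p\approx\max\{p^{1/2},p'\}$ and $a_p\lesssim\max\{p,p'^{1/2}\}$, and Xu and Zhang \cite{XZ} showed that $a_p\gtrsim p$. Recently Mei \cite[Theorem 5.1]{M2} proved that $a_p$ stays bounded as $p\to1$ and that the first inequality holds for $p=1$. Li, Li and Li \cite{LLL} obtained a universal weak type $(1,1)$ bound on Riemannian manifolds. Lai, Li and Li \cite{LaLL} extended the order of $b_p$ to the square function of $\{T_t\}_{t>0}$ itself.

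Now let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. We call a semigroup $\{T_t\}_{t>0}$ on $\M$ \emph{sub-Markov} if
\begin{enumerate}[(a)]
\item each $T_t$ is normal and completely positive, and $T_t(1)\le1$;
\item $\tau(T_tx)\le\tau(x)$ for $x\in\M_+$;
\item $T_tx\to x$ in the $w^*$-topology as $t\to0$, for $x\in\M$.
\end{enumerate}
The \emph{noncommutative symmetric diffusion semigroups} are those which are also unital and selfadjoint with respect to $\tau$. Define $P_t$ by \eqref{sub}, and put
\[
G_c(x)=\Big(\int_0^\infty|t\partial P_tx|^2\frac{dt}t\Big)^{1/2},\qquad G_r(x)=G_c(x^*).
\]
For $x\in L_p(\M)$ the square function norm is
\[
\|x\|_{p,P}=\begin{cases}\max\{\|G_c(x)\|_p,\|G_r(x)\|_p\},&2\le p<\infty,\\[2pt]
\inf\{\|G_c(y)\|_p+\|G_r(z)\|_p:\ x=y+z,\ y,z\in L_p(\M)\},&1\le p<2.\end{cases}
\]
The noncommutative Littlewood-Paley-Stein inequality, which goes back to Junge, Le Merdy and Xu \cite{JLX}, reads
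\begin{equation}\label{lps}
\alpha_p^{-1}\|x-\F x\|_p\le\|x\|_{p,P}\le\beta_p\|x\|_p,\qquad 1<p<\infty.
\end{equation}
For symmetric diffusion semigroups, the main theorem of \cite{WZ} states that the best constants satisfy
\begin{equation}\label{wz}
p\lesssim\alpha_p\lesssim\max\{p^2,p'\}\quad\text{and}\quad\max\{p,p'\}\lesssim\beta_p\lesssim\max\{p,p'^3\}.
\end{equation}
This improved the bound $p'^6$ of \cite{HWW}, and to our knowledge \eqref{wz} is the best estimate available so far. Our main result closes all the gaps in it.

\begin{thm}\label{main1}
Let $1<p<\infty$ and let $\{T_t\}_{t>0}$ be a sub-Markov semigroup on $\M$. Then
\[
p^{-1}\|x-\F x\|_p\lesssim\|x\|_{p,P}\lesssim\max\{p,p'\}\|x\|_p,\qquad\forall\ x\in L_p(\M).
\]
Consequently the best constants in \eqref{lps} satisfy
\[
\alpha_p\approx p\quad\text{and}\quad\beta_p\approx\max\{p,p'\},
\]
whether they are taken over all sub-Markov semigroups or only over the noncommutative symmetric diffusion semigroups.
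\end{thm}

Thus the bounds $p^2$, $p'$ and $p'^3$ in \eqref{wz} become $p$, $1$ and $p'$. The proof in \cite{WZ} dilates $\{T_t\}_{t>0}$ to a group of isometries by means of the factorizability of $T_t$. Without symmetry this property can fail, even on matrix algebras \cite{HM}. Our proof uses no dilation.

For $1\le p\le2$ there is a second norm, in which one splits the function $t\mapsto t\partial P_tx$ rather than the element $x$:
\[
[x]_p=\inf\Big\{\Big\|\Big(\int_0^\infty|u_t|^2\frac{dt}t\Big)^{1/2}\Big\|_p+\Big\|\Big(\int_0^\infty|v_t^*|^2\frac{dt}t\Big)^{1/2}\Big\|_p:\ u_t+v_t=-t\partial P_tx\Big\}.
\]
Clearly $[x]_p\le\|x\|_{p,P}$. The converse was known for $p>1$, with a constant of order $p'$; see \cite[Theorem 7.8]{JLX} and \cite[Section 4]{WZ}. We show that no such loss occurs.

\begin{thm}\label{main2}
Let $1\le p<2$ and let $\{T_t\}_{t>0}$ be a sub-Markov semigroup on $\M$. Then
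\[
\|x-\F x\|_p\lesssim[x]_p\le\|x\|_{p,P}\lesssim[x]_p,\qquad\forall\ x\in L_p(\M).
\]
\end{thm}

In particular $\|x-\F x\|_1\lesssim\|G_c(x)\|_1$, which is the noncommutative form of Mei's endpoint inequality. Let $\widetilde\alpha_p,\widetilde\beta_p$ be the best constants in \eqref{lps} when $\|x\|_{p,P}$ is replaced by $[x]_p$. The bounds recorded in \cite{WZ} are $\widetilde\alpha_p\lesssim p'$ and $\widetilde\beta_p\lesssim p'^2$. The two theorems give at once:

\begin{corollary}
For $1<p<2$ we have $\widetilde\alpha_p\approx1$ and $\widetilde\beta_p\approx p'$.
\end{corollary}

Theorem \ref{main2} also says something about the martingale Hardy spaces $\mathcal H_p$ of Pisier and Xu \cite{PX}. We have not found the following statement in the literature, either for $p=1$ or with constants independent of $p$.

\begin{corollary}\label{mart}
Let $1\le p<2$ and $\tau(1)=1$. Every finite noncommutative $L_p$-martingale $x$ satisfies
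\[
\|x\|_{\mathcal H_p}\approx\|\{dx_k\}\|_{L_p(\M;\ell_2^{r+c})}\approx\mathbb E\Big\|\sum_k\epsilon_k\,dx_k\Big\|_p,
\]
where $\{\epsilon_k\}$ is a Rademacher sequence.
\end{corollary}

The proofs rest on two estimates for the free square function $X=\int_0^\infty t\partial P_tx\otimes d\s_t$, where $\s$ is a semicircular process. The first is a weak type $(1,1)$ bound. It combines a maximal inequality with the decay of a convex entropy, as in the commutative argument of \cite{LLL}, whose authors trace these mechanisms to Meyer.

The second estimate pairs $x$ with a Carleson family. Arguments of this kind, based on truncated square functions, are familiar from the $H_1$-BMO dualities of \cite{PX,M1,M2}. The obstacle here is that the inequality $|P_tX|\le P_t|X|$ fails for operators. We replace it by a contraction property of the weighted norms $\|a^{1/2}Xa^{1/2}\|_1$. We then show, by free integration by parts, that the increments of these norms are comparable for all weights $1\le a\le2$.

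Section \ref{prel} collects the background, including the lower bounds for $\alpha_p$ and $\beta_p$. The two estimates just described are proved in Sections \ref{secweak} and \ref{seccarl}. Section \ref{large} treats the range $2\le p<\infty$, and Section \ref{small} the range $1\le p<2$.

We write $A\lesssim B$ if $A\le CB$ with $C$ an absolute constant, and $A\approx B$ if $A\lesssim B\lesssim A$. Also $p'=p/(p-1)$ and $\partial=\partial/\partial t$. From now on $q$ always stands for $p'$.

\section{Preliminaries}\label{prel}

\subsection{Noncommutative $L_p$-spaces}
We write $L_p=L_p(\M)$. Let $\mathcal S(\M)$ be the ideal of elements of $\M$ whose support has finite trace. A projection is called finite if its trace is finite.

Let $H=L_2(\mathbb R_+,\frac{dt}t)$. For $u\in L_p\otimes H$ put $|u|^2=\int u_t^*u_t\frac{dt}t$. The column space $L_p(\M;H^c)$ is the completion for the norm $\|\,|u|\,\|_p$ (the $w^*$-closure if $p=\infty$). The row space is defined by taking adjoints. The sum and the intersection of the two are denoted by $L_p(\M;H^{r+c})$ and $L_p(\M;H^{r\cap c})$. We use the following facts from \cite[Chapter 2]{JLX}.
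\begin{itemize}
\item For $1\le p<\infty$, the dual of $L_p(\M;H^c)$ is $L_q(\M;H^c)$ under the bracket $\int\tau(h_t^*u_t)\frac{dt}t$.
\item Contractions of $H$ and completely positive contractions of $L_p$ act contractively on these spaces.
\item For $p\le2$ their elements are functions in $L_2(\mathbb R_+,\frac{dt}t;L_p)$.
\end{itemize}
We also use the operator inequality $|\int fz\,d\mu|^2\le\int|f|^2d\mu\int|z|^2d\mu$ for scalar $f$.

\subsection{Sub-Markov semigroups}
Fix a sub-Markov semigroup $\{T_t\}_{t>0}$. It extends to a strongly continuous contraction semigroup $e^{-tA}$ on $L_p$ for $1\le p<\infty$; see \cite{JX2}. The maps $T_t^*$ defined by $\tau(T_t(x)y)=\tau(xT_t^*(y))$ form another sub-Markov semigroup. The objects attached to it carry a star.

By \eqref{sub}, $\|t^n\partial^nP_t\|\lesssim1$ on every $L_p$ for $n\le3$, and $\partial^2P_t=AP_t$. For $1<p<\infty$, $P_t\to\F$ strongly on $L_p$ as $t\to\infty$. The projection $\F$ extends from $L_1\cap L_2$ to a contraction of $L_1$. Put
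\[
D_t=-t\partial P_t,\qquad \D x=\{D_tx\}_{t>0},\qquad\Delta_t=P_{3t}-P_{4t}.
\]
We understand $\|G_c(x)\|_p$ as the supremum of the column norms of the truncations $1_{[\delta,R]}\D x$. When it is finite, these truncations converge in $L_p(\M;H^c)$ to $\D x$. Note that $[x]_p=\|\D x\|_{L_p(\M;H^{r+c})}$.

We shall need two maximal inequalities.

\begin{thm}\label{max}
\begin{enumerate}
\item \textup{(Yeadon \cite{Y})} Let $x\in L_1^+$ and $\delta,\lambda>0$. There is a projection $e$ with $\tau(1-e)\lesssim\|x\|_1/\lambda$ and $e\big(\frac1n\sum_{k<n}T_\delta^kx\big)e\le\lambda$ for all $n\ge1$.
\item \textup{(Junge and Xu \cite{JX2})} Let $3\le r<\infty$ and $w\in L_r^+$. There is $\widetilde w\in L_r^+$ with $\|\widetilde w\|_r\lesssim\|w\|_r$ and $P_tw\le\widetilde w$ for all $t>0$.
\end{enumerate}
\end{thm}

Since $D_t\Delta_t=\frac14D_{4t}-\frac15D_{5t}$, we have
\begin{equation}\label{K}
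K_{\delta,R}:=20\int_\delta^RD_t\Delta_t\frac{dt}t=5(P_{4\delta}-P_{4R})-4(P_{5\delta}-P_{5R}).
\end{equation}
Hence
\begin{equation}\label{repr}
\tau\big((x-\F x)y\big)=\lim_{\delta\to0,\,R\to\infty}20\int_\delta^R\tau(\Delta_tx\,D_t^*y)\frac{dt}t
\end{equation}
for $x\in L_p$, $y\in L_q$ and $1<p<\infty$. By density this also holds for $x\in L_1$ and $y\in L_1\cap\M$. The identity $D_t=\frac t\delta D_\delta P_{t-\delta}$, valid for $t\ge\delta$, gives
\begin{equation}\label{Kfac}
K_{\delta,R}\,x=D_\delta z,\qquad z=\frac{20}\delta\int_\delta^RP_{t-\delta}\Delta_tx\,dt.
\end{equation}

Next, $\Delta_tx=\int_{3t}^{4t}D_vx\frac{dv}v$. So $\{\Delta_tx\}_{t>0}$ and $\{\Delta_{2^kt}x\}_{k\in\mathbb Z}$ are images of $\D x$ under contractions $H\to H$ and $H\to\ell_2$. For $1\le p\le2$ it follows that
\begin{equation}\label{dyad}
\|\{\Delta_{2^kt}x\}_k\|_{L_p(\M;\ell_2^{r+c})}\le[x]_p.
\end{equation}
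For $1<p\le2$, \eqref{repr} and duality then give
\begin{equation}\label{dual}
|\tau\big((x-\F x)y\big)|\le20\,[x]_p\,\|y\|_{q,P^*}.
\end{equation}

Define $C_t$ on $H$ by $(C_tf)(v)=\frac v{v+t}f(v+t)$. A direct computation shows that
\begin{equation}\label{Ct}
\D P_tx=P_t\D x=C_t\D x,\qquad \|C_tf\|_H^2=\int_t^\infty\Big(1-\frac tv\Big)|f(v)|^2\frac{dv}v.
\end{equation}
Let $\mathcal D$ be the linear span of the elements $D_sz$ with $s>0$ and $z\in L_1\cap\M$. By \eqref{K} and \eqref{Kfac}, $\mathcal D$ is dense in $(\mathrm{Id}-\F)L_p$ for $1<p<\infty$.

\begin{lemma}\label{dense}
Let $1\le p\le2$.
\begin{enumerate}
\item $\|G_c(D_sz)\|_p+\|G_r(D_sz)\|_p\lesssim\|z\|_p$ for $s>0$ and $z\in L_p$.
\item If $x\in L_p$ and $[x]_p<\infty$, then $[x-K_{\delta,R}\,x]_p\to0$ as $\delta\to0$ and $R\to\infty$. Moreover $x$ is a limit of elements of $\mathcal D$ for $[\,\cdot\,]_p$.
\end{enumerate}
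\end{lemma}

\begin{proof}
We have $D_tD_sz=-\int_0^\infty t1_{\{t\le v\}}\,s\,\partial^3P_{v+s}z\,dv$. The function $t\mapsto t1_{\{t\le v\}}$ has norm $v/\sqrt2$ in $H$, and $\int_0^\infty vs(v+s)^{-3}dv=1/2$. This gives (1).

On $L_p(\M;H^{r+c})$ we have $P_\delta\to\mathrm{Id}$ and $C_R\to0$ strongly, since these are contractions and elementary tensors are dense. So \eqref{K} and \eqref{Ct} give the first half of (2). The second half follows from \eqref{Kfac} and (1).
\end{proof}

\begin{lemma}\label{kernel}
Let $2\le q\le\infty$, $z\in L_q$ and $w\in L_{q/2}^+$. Then
\begin{align}
P_vw&\le\tfrac vt\,P_tw,\qquad 0<t\le v,\label{mono}\\
|D_tz|^2&\le2\big(P_t|z|^2-|P_tz|^2\big).\label{var}
\end{align}
\end{lemma}

\begin{proof}
The first inequality holds because $\rho_t(s)/t$ decreases in $t$. Next, $-t\partial\rho_t=\chi\rho_t$ with $\chi(s)=\frac{t^2}{2s}-1$. Under the probability $\rho_t(s)ds$, the variable $\frac{t^2}{2s}$ has the law of the square of a standard Gaussian. So $\chi$ has mean $0$ and variance $2$. Therefore $D_tz=\int\chi\,(T_sz-P_tz)\rho_t\,ds$ and
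\[
|D_tz|^2\le2\int|T_sz-P_tz|^2\rho_t\,ds=2\Big(\int|T_sz|^2\rho_t\,ds-|P_tz|^2\Big).
\]
The Kadison-Schwarz inequality finishes the proof.
\end{proof}

\subsection{Carleson families}
The following is a dyadic $L_q$ variant of the Carleson condition used in \cite{M1}.

\begin{definition}
Let $2<q\le\infty$. A family $\{g_t\}_{t>0}\subset L_q$ is a \emph{Carleson family with majorant} $\Lambda\in L_{q/2}^+$ if
\[
P_t^*\Big(\sum_{j=0}^n|g_{2^{-j}t}|^2+|g_{2^{-j}t}^*|^2\Big)\le P_t^*\Lambda,\qquad\forall\ t>0,\ n\ge0.
\]
\end{definition}

\begin{lemma}\label{carl}
Let $1\le p<2$.
\begin{enumerate}
\item For $y\in L_q$, $\{D_t^*y\}_{t>0}$ is a Carleson family with majorant $20(|y|^2+|y^*|^2)$.
\item Let $\ell$ be a linear form on $\{x\in L_p:\|x\|_{p,P}<\infty\}$ with $|\ell|\le\|\cdot\|_{p,P}$. Define $g_t\in L_q$ by $\tau(g_tz)=\ell(D_tz)$ for $z\in L_p$. Then $\{g_t\}_{t>0}$ is a Carleson family with a majorant satisfying $\|\Lambda\|_{q/2}\lesssim1$. If $q\le3$, then also $\|\{g_{2^kt}\}_{|k|\le n}\|_{L_q(\M;\ell_2^{r\cap c})}\lesssim1$ for all $t$ and $n$.
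\end{enumerate}
\end{lemma}

\begin{proof}
(1) We drop the stars on the maps and write $y_v=P_vy$. For $v\le t$ put $J(v)=P_{t-v}|y_v|^2$, so that $0\le J(v)\le P_t|y|^2$. Let $2v\le t/2$. Since $D_{2v}y=2D_vy_v$, Lemma \ref{kernel} gives
\[
P_t|D_{2v}y|^2\le16\,P_{t-2v}\big(P_v|y_v|^2-|y_{2v}|^2\big)=16\big(J(v)-J(2v)\big).
\]
So the terms with $j\ge1$ add up to at most $16P_t|y|^2$. The term with $j=0$ satisfies $P_t|D_ty|^2\le2P_{2t}|y|^2\le4P_t|y|^2$. The same applies to $y^*$.

(2) The elements $g_t$ are well defined by Lemma \ref{dense}. Since $|\ell(z)|\le\|G_c(z)\|_p$, the Hahn-Banach theorem gives $h$ in the unit ball of $L_q(\M;H^c)$ that represents $\ell$ on $\{z:\|G_c(z)\|_p<\infty\}$. Suppose first that $h\in L_q\otimes H$. Then $g_s^*=\int D_s^*D_r^*h_r\frac{dr}r$. Now
\[
D_sD_r=m(s,r)D_{(s+r)/2}^2,\qquad m(s,r)=\frac{4sr}{(s+r)^2},\qquad\int_0^\infty m(s,r)\frac{dr}r=4.
\]
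Using \eqref{var} twice, we get
\begin{equation}\label{gs}
|g_s^*|^2\le16\int_0^\infty m(s,r)\,P_{s+r}^*|h_r|^2\frac{dr}r.
\end{equation}
The sum of $m(s,r)$ over a dyadic sequence of values of $s$ is at most $16$, and $m(s,r)(s+r)\le4s$. By \eqref{mono}, $P_t^*P_{s+r}^*\le(1+\frac{s+r}t)P_t^*$ on positive elements. Hence
\[
P_t^*\Big(\sum_{j=0}^n|g_{2^{-j}t}^*|^2\Big)\le16(16+8)\,P_t^*|h|^2.
\]
If $q\le3$, take $w\in L_{(q/2)'}^+$ and $\widetilde w$ as in Theorem \ref{max}(2). Then \eqref{gs} gives
\[
\tau\Big(w\sum_{|k|\le n}|g_{2^kt}^*|^2\Big)\le256\,\tau(\widetilde w|h|^2)\lesssim\|w\|_{(q/2)'}.
\]

For general $h$, apply these estimates to $h^{(i)}=\Pi_ih$, where the $\Pi_i$ are finite rank projections of $H$ increasing to the identity. We have $|h^{(i)}|^2\le|h|^2$, and the corresponding $g_s^{(i)}$ converge to $g_s$ in the $w^*$-topology. The map $g\mapsto\tau(wgg^*)$ is $w^*$-lower semicontinuous for $w\in L_{(q/2)'}^+$, so both estimates persist.

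The bound $|\ell(z)|\le\|G_r(z)\|_p$ gives the same estimates for $|g_s|^2$.
\end{proof}

\subsection{Noncommutative Burkholder-Gundy inequality}\label{BG}
The lower bounds in Theorem \ref{main1} are those of \eqref{wz}. We recall their source, a construction from \cite{XZ}, because it also gives Corollary \ref{mart}.

Let $\tau(1)=1$ and let $\M_1\subset\dots\subset\M_n=\M$ be a filtration, with conditional expectations $\mathcal E_k$ and $\mathcal E_0=0$. Put $dx_k=\mathcal E_kx-\mathcal E_{k-1}x$. The norm $\|x\|_{\mathcal H_p}$ is defined like $\|x\|_{p,P}$, with $(\sum_k|dx_k|^2)^{1/2}$ in place of $G_c(x)$. Let $\mu_k=20^k$ for $k\le n$ and $\mu_{n+1}=\infty$. Then
\[
T_t=\sum_{k=1}^ne^{-t\mu_k^2}(\mathcal E_k-\mathcal E_{k-1})=\sum_{k=1}^n\big(e^{-t\mu_k^2}-e^{-t\mu_{k+1}^2}\big)\mathcal E_k
\]
is a selfadjoint sub-Markov semigroup, and $\D x=\sum_kdx_k\otimes f_k$ with $f_k(t)=t\mu_ke^{-t\mu_k}$. The Gram matrix of the $f_k$ has entries $\mu_j\mu_k/(\mu_j+\mu_k)^2$, so it lies between $\frac18$ and $\frac38$. Therefore
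\begin{equation}\label{model}
\|x\|_{p,P}\approx\|x\|_{\mathcal H_p}\quad(1\le p<\infty),\qquad[x]_p\approx\|\{dx_k\}\|_{L_p(\M;\ell_2^{r+c})}\quad(1\le p\le2).
\end{equation}
If $\mu_1$ is replaced by $0$, the semigroup becomes a symmetric diffusion semigroup, $\F=\mathcal E_1$, and \eqref{model} holds with $dx_1$ omitted. By \cite{JX1,R}, the best constants in $\|x\|_p\le C\|x\|_{\mathcal H_p}$ and in $\|x\|_{\mathcal H_p}\le C\|x\|_p$ have orders $p$ and $\max\{p,p'\}$ respectively. Hence, already for symmetric diffusion semigroups,
\begin{equation}\label{lower}
\alpha_p\gtrsim p\quad\text{and}\quad\beta_p\gtrsim\max\{p,p'\}.
\end{equation}

\subsection{Semicircular systems}
Let $\widetilde H$ be a real Hilbert space that contains the real part of $H$ with infinite codimension. In a von Neumann algebra $\mathcal R$ with a normal faithful tracial state $\varphi$, fix a free semicircular process $\{\s(\xi)\}_{\xi\in\widetilde H}$. Fix also a selfadjoint unitary $\eps\in\mathcal R$ that is free from this process and has $\varphi(\eps)=0$.

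Put $\N=\M\overline\otimes\mathcal R$ and $\E=\mathrm{Id}\otimes\varphi$. We still write $\tau$ for the trace of $\N$. Elements of $\M$ and maps on $\M$ are extended to $\N$ by tensoring with the identity.

For $u=\sum x_i\otimes\xi_i$ put $\s(u)=\sum x_i\otimes\s(\xi_i)$. When the $\xi_i$ are real, the joint law of $\M$, $\eps$ and $\s(u)$ depends on the $\xi_i$ only through their Gram matrix. The free Khintchine inequality (see \cite[Sections 9.8 and 9.9]{P} and \cite{JPX}) states that
\begin{equation}\label{khin}
\|\s(u)\|_p\le\|u\|_{L_p(\M;H^{r+c})}\lesssim\|\s(u)\|_p,\qquad1\le p\le2.
\end{equation}
We also use Voiculescu's integration by parts formula \cite{V}. If each $w_k$ is $\eps$ or of the form $\s(\xi)$, then
\begin{equation}\label{ibp}
\varphi(\s(\zeta)w_1\cdots w_n)=\sum_{k=1}^n\varphi(\s(\zeta)w_k)\,\varphi(w_1\cdots w_{k-1})\,\varphi(w_{k+1}\cdots w_n).
\end{equation}

\section{A weak type estimate}\label{secweak}

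\begin{proposition}\label{weak}
Let $x\in L_1\cap\M$ and $X=\s(\D x)$. Then $\|X\|_2\lesssim\|x\|_2$ and
\[
\lambda\,\tau\big(1_{(\lambda,\infty)}(|X|)\big)\lesssim\|x\|_1,\qquad\forall\ \lambda>0.
\]
Moreover, for $1<p\le2$,
\begin{equation}\label{tb}
[x]_p\lesssim p'\|x\|_p,\qquad\forall\ x\in L_p.
\end{equation}
\end{proposition}

\begin{proof}
For the first two assertions we may assume $x\ge0$. Put $x_t=P_tx$, which is a smooth curve in $L_1\cap\M$.

\subsubsection*{Step 1: Decay of the entropy}
Let $f(r)=r/\lambda-\log(1+r/\lambda)$, $\phi(t)=\tau f(x_t)$ and $Q_t=(\lambda+x_t)^{-1}$. Then
\[
\phi''(t)=\tau\big(f'(x_t)Ax_t\big)+\tau(Q_t\,\partial x_t\,Q_t\,\partial x_t).
\]
The function $f$ is convex and increasing on $\mathbb R_+$, with $f(0)=0$. Each $T_s$ is contractive on $L_1$ and on $\M$, so $T_sx_t$ is submajorized by $x_t$. Hence
\[
\tau\big(f'(x_t)(T_sx_t-x_t)\big)\le\tau f(T_sx_t)-\tau f(x_t)\le0.
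\]
Dividing by $s$ and letting $s\to0$ gives $\tau(f'(x_t)Ax_t)\ge0$. Submajorization also shows that $\phi$ is nonincreasing and bounded by $\tau f(x)$. Thus
\[
\int_\delta^R(t-\delta)\phi''(t)\,dt=(R-\delta)\phi'(R)-\phi(R)+\phi(\delta)\le\tau f(x),
\]
and we obtain
\begin{equation}\label{ent}
\int_0^\infty\tau(Q_t\,D_tx\,Q_t\,D_tx)\frac{dt}t\le\frac{\|x\|_1}\lambda.
\end{equation}
The same argument with $f(r)=r^2/2$ gives $\|X\|_2^2=\int\|D_tx\|_2^2\frac{dt}t\le\frac12\|x\|_2^2$.

\subsubsection*{Step 2: The weak type bound}
Fix $\delta>0$ and put $x'=\delta^{-1}\int_0^\delta T_sx\,ds$. We have $\rho_t(s)\lesssim t^{-2}(1+s/t^2)^{-3/2}$. So for $t^2\ge\delta$,
\[
x_t\lesssim\sum_{n\ge0}c_nT_\delta^nx',\qquad c_n=\delta t^{-2}(1+n\delta/t^2)^{-3/2}.
\]
The $c_n$ decrease and $\sum c_n\le3$. By Abel summation and Theorem \ref{max}(1), there is a projection $e$ such that
\[
\tau(1-e)\lesssim\|x\|_1/\lambda\quad\text{and}\quad ex_te\le\lambda\quad\text{for all }t\ge\sqrt\delta.
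\]
For such $t$ we have $\|(\lambda+x_t)^{1/2}e\|_\infty^2\le2\lambda$, that is, $e\le2\lambda Q_t$. Put $X_\delta=\s(1_{[\sqrt\delta,\infty)}\D x)$. By \eqref{ent},
\[
\|eX_\delta e\|_2^2=\int_{\sqrt\delta}^\infty\tau(e\,D_tx\,e\,D_tx)\frac{dt}t\le4\lambda\|x\|_1.
\]
The support of $X_\delta-eX_\delta e=(1-e)X_\delta+eX_\delta(1-e)$ has trace at most $2\tau(1-e)$. Therefore
\[
\tau\big(1_{(\lambda,\infty)}(|X_\delta|)\big)\le2\tau(1-e)+\lambda^{-2}\|eX_\delta e\|_2^2\lesssim\|x\|_1/\lambda.
\]
Since $X_\delta\to X$ in $L_2(\N)$, the same bound holds for $X$.

\subsubsection*{Step 3: Interpolation}
Let $x\in L_1\cap\M$. Cut $x$ at the height $|x|=\lambda$, apply the two bounds to the two pieces, and integrate in $\lambda$. This gives
\[
\|X\|_p^p\lesssim\Big(\frac1{p-1}+\frac1{2-p}\Big)\|x\|_p^p,\qquad1<p<2.
\]
So $\|X\|_p\lesssim p'\|x\|_p$ for $p\le3/2$. Complex interpolation extends this to $3/2\le p\le2$. By Lemma \ref{dense}(1) and \eqref{khin}, \eqref{tb} holds on $\mathcal D$. It extends to $L_p$ because $\mathcal D$ is dense in $(\mathrm{Id}-\F)L_p$ and $\D\F=0$.
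\end{proof}

\section{A Carleson embedding}\label{seccarl}

This section proves the following inequality, in which the constant does not depend on $p$.

\begin{thm}\label{key}
Let $1\le p\le3/2$ and $x\in L_p$ with $[x]_p<\infty$. Let $\{g_t\}_{t>0}\subset L_q$ be a Carleson family with majorant $\Lambda$. Then for every $t_0>0$, with $t_k=2^kt_0$,
\[
\sum_{k\in\mathbb Z}|\tau(g_{t_k}\,\Delta_{t_k}x)|\lesssim[x]_p\,\|\Lambda\|_{q/2}^{1/2}.
\]
\end{thm}

\subsection{Weighted $L_1$-norms}
For selfadjoint $Y\in L_1(\N)$ and $a\in\M_+$ put
\[
N(Y,a)=\inf\{\tau(aW):\ W\in L_1(\N),\ -W\le Y\le W\}.
\]
This is subadditive in $Y$, and superadditive and increasing in $a$. Since $P_t$ is completely positive,
\begin{equation}\label{dpi}
N(P_tY,a)\le N(Y,P_t^*a).
\end{equation}
If $a$ is invertible, then $N(Y,a)=\|a^{1/2}Ya^{1/2}\|_1$, and the infimum is attained at
\[
W_a=a^{-1/2}|a^{1/2}Ya^{1/2}|a^{-1/2}.
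\]

Let $\mathcal A=\{a\in\M:1\le a\le2\}$. If $a\in\mathcal A$ and $Y$ is bounded, then
\[
(a^{1/2}|Y|a^{1/2})^2\le2a^{1/2}Y^2a^{1/2}\le2|a^{1/2}Ya^{1/2}|^2.
\]
Taking square roots gives $|Y|\le\sqrt2\,W_a$. Also $N(Y,a+c)\ge N(Y,a)+\tau(cW_{a+c})$ for $c\ge0$. Hence
\begin{equation}\label{gain}
\tau(c|Y|)\le\sqrt2\,\big(N(Y,a+c)-N(Y,a)\big),\qquad c\ge0,\quad a,\,a+c\in\mathcal A.
\end{equation}

The next lemma computes the change in $N$ when a free summand is added.

\begin{lemma}\label{ito}
Let $Y=b\otimes\eps+\sum_iy_i\otimes\s(\xi_i)$ and $Z=\sum_jd_j\otimes\s(\zeta_j)$ be finite sums with selfadjoint coefficients in $\mathcal S(\M)$. Suppose that the $\zeta_j\in\widetilde H$ are orthonormal and orthogonal to the $\xi_i\in\widetilde H$. For $a\in\mathcal A$ put
\[
Y_\theta=Y+\sqrt\theta Z,\qquad\Gamma_{\theta,\eta}^a=\E\big[(\eta a^{-1}+\eta^{-1}Y_\theta aY_\theta)^{-1}\big],\qquad I_\theta^a=\frac1\pi\int_0^\infty\sum_j\tau(d_j\Gamma_{\theta,\eta}^ad_j\Gamma_{\theta,\eta}^a)\,d\eta.
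\]
Then for $0\le\theta_0\le\theta_1$,
\[
N(Y_{\theta_1},a)-N(Y_{\theta_0},a)=\int_{\theta_0}^{\theta_1}I_\theta^a\,d\theta,\qquad\text{and}\qquad0\le\tfrac14I_\theta^1\le I_\theta^a\le4I_\theta^1.
\]
\end{lemma}

\begin{proof}
The matrix inside the inverse satisfies
\[
\tfrac12(\eta+\eta^{-1}Y_\theta^2)\le\eta a^{-1}+\eta^{-1}Y_\theta aY_\theta\le2(\eta+\eta^{-1}Y_\theta^2).
\]
Hence $\frac12\Gamma^1\le\Gamma^a\le2\Gamma^1$, which gives the inequalities.

For the identity, multiply all coefficients by $a^{1/2}$ on both sides. This reduces the claim to $a=1$. After cutting by a finite projection that supports the coefficients, we may assume that $\tau$ is finite. By \eqref{ibp},
\[
\tau(ZY_\theta^n)=\sqrt\theta\sum_j\sum_{k+l=n-1}\tau\big(d_j\,\E(Y_\theta^k)\,d_j\,\E(Y_\theta^l)\big).
\]
Put $G(z)=\E[(z-Y_\theta)^{-1}]$. Summing the series for large $|z|$ and continuing analytically, we get
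\[
\tau\big(Z(z-Y_\theta)^{-1}\big)=\sqrt\theta\sum_j\tau\big(d_jG(z)d_jG(z)\big),\qquad z\notin\mathbb R.
\]
The family $(\eps,\s(\xi))$ has the same law as its negative. So $G(-z)=-G(z)$, and therefore $G(i\eta)=-i\Gamma_{\theta,\eta}^1$. Taking real parts at $z=i\eta$, we find, with $f_\eta(r)=\frac12\log(1+r^2/\eta^2)$,
\[
\frac d{d\theta}\tau f_\eta(Y_\theta)=\frac1{2\sqrt\theta}\,\tau\big(ZY_\theta(\eta^2+Y_\theta^2)^{-1}\big)=\frac12\sum_j\tau(d_j\Gamma_{\theta,\eta}^1d_j\Gamma_{\theta,\eta}^1).
\]
It remains to integrate in $\theta$ and $\eta$, using $\int_0^\infty f_\eta(r)\,d\eta=\frac\pi2|r|$.
\end{proof}

To reach $p>1$ we need a version of $N$ that is quadratic below a given height. Let $X=\s(u)$ with $u\in L_1(\M;H^{r+c})$ selfadjoint. For $a\in\M_+$, $b\in L_1^+$ and $\lambda\ge0$ put
\[
n_b(X,a)=N(X+b\otimes\eps,a)-\tau(ab),\qquad N_\lambda(X,a)=\inf\{n_b(X,a):\ b\in L_1,\ 0\le b\le\lambda\}.
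\]
If $W\ge\pm(X+b\otimes\eps)$, then testing against $a\otimes\frac{1\pm\eps}2$ gives $\tau(aW)\ge\tau(ab)$. Hence $n_b\ge0$. The choice $W=b$ then shows that $n_b(0,a)=0$.

By superadditivity, $n_b(X,a)$ increases with $a$. By subadditivity, it decreases with $b$ and is Lipschitz in $X$ and in $b$ for the $L_1$-norm. Let $e$ run through the directed set of finite projections. If $0\le b\le\lambda$, then $ebe\le\lambda e$ and $ebe\to b$ in $L_1$. Consequently
\begin{equation}\label{lim}
N_\lambda(X,a)=\lim_en_{\lambda e}(X,a).
\end{equation}
Finally, set $\kappa_X(\lambda)=\tau(\min\{|X|,X^2/\lambda\})$ for $\lambda>0$, and $\kappa_X(0)=\|X\|_1$.

\begin{lemma}\label{Nl}
Let $u\in L_1(\M;H^{r+c})$ be selfadjoint. Let $V,V'$ be real contractions of $H$, and put $X=\s(Vu)$ and $X'=\s(V'u)$. Let $\lambda\ge0$.
\begin{enumerate}
\item $N_\lambda(X,a)$ increases with $a\in\M_+$, and $N_\lambda(P_tX,a)\le N_\lambda(X,P_t^*a)$.
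\item $N_\lambda(X,1)\le\kappa_X(\lambda)$.
\item If $V'^*V'\le V^*V$ and $a\in\mathcal A$, then
\[
0\le N_\lambda(X,a)-N_\lambda(X',a)\le4\big(N_\lambda(X,1)-N_\lambda(X',1)\big).
\]
\item Let $\xi\in H$ be real, with $\|V'f\|^2+|\langle\xi,f\rangle|^2\le\|Vf\|^2$ for all $f\in H$. Put $d=\int\xi(t)u_t\frac{dt}t$. If $h=h^*\in\M$ and $a,\,a+h^2\in\mathcal A$, then
\[
\tfrac16|\tau(dh)|\le N_\lambda(X,a+h^2)-N_\lambda(X',a)+\lambda\tau(h^2),
\]
where the last term is $0$ if $\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Monotonicity is inherited from $n_b$. By \eqref{dpi}, $n_{P_tb}(P_tX,a)\le n_b(X,P_t^*a)$, and $0\le b\le\lambda$ implies $0\le P_tb\le\lambda$.

The other assertions are stable under limits in $u$. So we assume that $u$ is a finite sum of real tensors with selfadjoint coefficients in $\mathcal S(\M)$. By \eqref{lim} it suffices to prove them with $n_{\lambda e}$ in place of $N_\lambda$, where $e$ is a finite projection supporting these coefficients.

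(2) The conditional expectation onto the algebra generated by $\M$ and the semicircular process maps $(X+\lambda e\otimes\eps)^2$ to $X^2+\lambda^2e$. The square root is operator concave, so
\[
n_{\lambda e}(X,1)\le\tau\big((X^2+\lambda^2e)^{1/2}-\lambda e\big)\le\kappa_X(\lambda).
\]

(3) Put $Y=X'+\lambda e\otimes\eps$. Comparing Gram matrices, we see that $X+\lambda e\otimes\eps$ has the same joint law with $\M$ as $Y+Z$, for some $Z$ as in Lemma \ref{ito}. That lemma gives the claim.

(4) Now $X+\lambda e\otimes\eps$ has the same joint law with $\M$ as $Y+d\otimes\s(\zeta)+Z'$, where the three summands involve mutually orthogonal subspaces of $\widetilde H$ and $\|\zeta\|=1$. By Lemma \ref{ito}, removing $Z'$ does not increase $N$. Put $Y_\theta=Y+\sqrt\theta\,d\otimes\s(\zeta)$. Then
\[
\Xi:=N(Y_1,a+h^2)-N(Y_0,a)\le n_{\lambda e}(X,a+h^2)-n_{\lambda e}(X',a)+\lambda\tau(eh^2).
\]
The quantity $N(Y_\theta,a)$ increases in both $\theta$ and $a$. So Lemma \ref{ito} and \eqref{gain} give
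\begin{equation}\label{two}
\int_0^1I_\theta^1\,d\theta\le4\,\Xi,\qquad\tau(h^2|Y_\theta|)\le\sqrt2\,\Xi\quad(0\le\theta\le1).
\end{equation}

We now work in $L_2(e\M e\overline\otimes\mathcal R\overline\otimes\mathcal R)$. Let $\mathsf l$ be left multiplication by $|Y_\theta|$ placed in the first and second factors. Let $\mathsf r$ be right multiplication by $|Y_\theta|$ placed in the first and third factors. These are commuting positive operators, and
\[
I_\theta^1=\frac1\pi\int_0^\infty\Big\langle d,\frac{\eta^2}{(\eta^2+\mathsf l^2)(\eta^2+\mathsf r^2)}\,d\Big\rangle d\eta=\frac12\big\langle d,(\mathsf l+\mathsf r)^{-1}d\big\rangle,
\]
with values in $[0,\infty]$. Moreover $\langle ehe,(\mathsf l+\mathsf r)ehe\rangle\le2\tau(h^2|Y_\theta|)$ and $\tau(dh)=\langle d,ehe\rangle$. By the Cauchy-Schwarz inequality,
\[
|\tau(dh)|\le I_\theta^1+\tau(h^2|Y_\theta|).
\]
Integrating in $\theta$ and using \eqref{two}, we get $|\tau(dh)|\le6\,\Xi$.
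\end{proof}

\subsection{Proof of Theorem \ref{key}}

\subsubsection*{Step 1: Reductions}
Since $t_0$ is arbitrary, it suffices to bound the sum over $1\le k\le n$, uniformly in $n$. By Lemma \ref{dense} and \eqref{dyad} we may assume $x\in\mathcal D$. Passing to real and imaginary parts, we may also assume that $x$ and the $g_t$ are selfadjoint. Put
\[
X=\s(\D x),\qquad\kappa=\kappa_X,\qquad d_k=(P_{2t_k}-P_{3t_k})x\in L_1\cap\M.
\]
Then $X\in L_1(\N)\cap L_p(\N)$, and $\|X\|_p\le[x]_p$ by \eqref{khin}. We may assume $X\ne0$, since otherwise $\D x=0$.

To a selfadjoint sequence $h=\{h_k\}_{k=1}^n$ we attach the potentials
\[
\Psi_0(h)=0,\qquad\Psi_k(h)=P_{t_{k-1}}^*\Psi_{k-1}(h)+h_k^2=\sum_{j\le k}P_{t_k-t_j}^*(h_j^2).
\]
For $h_k=P_{t_k}^*g_{t_k}$ we have $\tau(g_{t_k}\Delta_{t_k}x)=\tau(d_kh_k)$. By the Kadison-Schwarz inequality and the Carleson condition, this sequence satisfies
\begin{equation}\label{pot}
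\Psi_k(h)\le\Lambda_k:=P_{t_k}^*\Lambda,\qquad1\le k\le n.
\end{equation}
So it is enough to show that \eqref{pot} implies
\begin{equation}\label{goal}
\sum_k|\tau(d_kh_k)|\lesssim\|X\|_p\|\Lambda\|_{q/2}^{1/2}.
\end{equation}

\subsubsection*{Step 2: Bounded potentials}
We claim that if $\Psi_k(h)\le1$ for all $k$, then
\begin{equation}\label{bdd}
\sum_k|\tau(d_kh_k)|\le96\,\kappa(\lambda)+6\lambda\sum_k\tau(h_k^2),\qquad\forall\ \lambda\ge0.
\end{equation}
Put $a_k=1+\Psi_k(h)\in\mathcal A$ and $\Phi(t,a)=N_\lambda(P_tX,a)$. By \eqref{Ct}, $P_tX=\s(C_t\D x)$, the operators $C_t^*C_t$ decrease with $t$, and
\[
\|C_tf\|^2-\|C_{2t}f\|^2\ge\int_{2t}^{3t}\frac tv|f(v)|^2\frac{dv}v\ge\Big|\int_{2t}^{3t}f(v)\frac{dv}v\Big|^2.
\]
Since $d_k=\int_{2t_k}^{3t_k}D_vx\frac{dv}v$, Lemma \ref{Nl}(4) gives
\[
\tfrac16|\tau(d_kh_k)|-\lambda\tau(h_k^2)\le\Phi(t_k,a_k)-\Phi(2t_k,a_k-h_k^2).
\]
Now $a_k-h_k^2\ge P_{t_{k-1}}^*a_{k-1}$ and $2t_k+t_{k-1}=5t_{k-1}$. So by Lemma \ref{Nl}(1),
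\[
\Phi(2t_k,a_k-h_k^2)\ge\Phi(5t_{k-1},a_{k-1}).
\]
By Lemma \ref{Nl}(3) and $5t_k\le t_{k+3}$,
\[
\Phi(t_k,a_k)\le\Phi(5t_k,a_k)+4\big(\Phi(t_k,1)-\Phi(t_{k+3},1)\big).
\]
Combining these three inequalities and summing over $k$, we obtain two telescoping sums. Their total is at most
\[
\Phi(5t_n,a_n)+12\,\Phi(0,1)\le16\,\Phi(0,1)\le16\,\kappa(\lambda).
\]
Here we used Lemma \ref{Nl}(3) with $V'=0$, and then Lemma \ref{Nl}(2). This proves \eqref{bdd}.

Taking $\lambda=0$ and using homogeneity, we get \eqref{goal} for $p=1$. From now on $1<p\le3/2$.

\subsubsection*{Step 3: Construction of weights}
Call a sequence $\pi=\{\pi_k\}_{k=1}^n\subset L_1\cap\M$ \emph{excessive} if
\[
\nu_k:=\pi_k-P_{t_k}\pi_{k+1}\ge0,\qquad1\le k\le n,
\]
where $\pi_{n+1}=0$. The $\nu_k$ can be any positive elements of $L_1\cap\M$. We have $\pi_k\ge0$ and $\tau(\pi_1)\le\sum_k\tau(\nu_k)$. Summation by parts gives
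\begin{equation}\label{parts}
\sum_k\tau(\pi_kh_k^2)=\sum_k\tau\big(\nu_k\Psi_k(h)\big).
\end{equation}

For $W\in\M_+$ let $\mathcal L_Wz=\frac12(Wz+zW)$, acting on the real Hilbert space $L_2^{sa}$ of selfadjoint elements of $L_2$. For invertible $W$ put
\[
\|z\|_W^2=\tau(z\,\mathcal L_W^{-1}z)=\sup_{h\in L_2^{sa}}\big(2\tau(zh)-\tau(Wh^2)\big).
\]
This is jointly convex in $(z,W)$. Fix $\lambda>0$, and for $z\in(L_2^{sa})^n$ define
\[
\Omega(z)=\inf_{\pi\text{ excessive}}\ \sum_k\big(\tau(\nu_k)+\|z_k\|_{\lambda+\pi_k}^2\big).
\]
The function $\Omega$ is convex and $0\le\Omega(z)\le\lambda^{-1}\sum_k\|z_k\|_2^2$, so it is continuous. By \eqref{parts},
\[
\sup_z\Big(2\sum_k\tau(z_kh_k)-\Omega(z)\Big)=\lambda\sum_k\tau(h_k^2)+\sup_\nu\sum_k\tau\big(\nu_k(\Psi_k(h)-1)\big).
\]
The last supremum is $0$ if $\Psi_k(h)\le1$ for all $k$, and $+\infty$ otherwise. The Fenchel-Moreau theorem and \eqref{bdd}, applied with $\lambda/12$, now give
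\[
\Omega(d)=\sup\Big\{2\sum_k\tau(d_kh_k)-\lambda\sum_k\tau(h_k^2):\ \Psi_k(h)\le1\text{ for all }k\Big\}\le192\,\kappa(\lambda/12)\lesssim\kappa(\lambda).
\]

We use this at the heights $\lambda_j=2^{j(q-1)}$, $j\in\mathbb Z$, for which $\lambda_j^{p-1}=2^j$. Write $\kappa_j=\kappa(\lambda_j)$. We obtain excessive sequences $\pi^j$ such that
\begin{equation}\label{weights}
\tau(\pi_1^j)+\sum_kc_{j,k}^2\lesssim\kappa_j,\qquad\text{where }c_{j,k}=\|d_k\|_{\lambda_j+\pi_k^j}.
\end{equation}
Since $q\ge3$, we have $\sum_j2^j\min\{r,r^2/\lambda_j\}\le4r^p$ for $r\ge0$. Hence
\begin{equation}\label{sumk}
\sum_j2^j\kappa_j\le4\|X\|_p^p.
\end{equation}

\subsubsection*{Step 4: Summation over the heights}
Let $h$ satisfy \eqref{pot}. Spectral truncation of the $h_k$ preserves \eqref{pot}, so we may assume $h_k\in L_1\cap\M$. Put $z_k^j=\mathcal L_{\lambda_j+\pi_k^j}^{-1}d_k$, and split
\[
d_k=v_k^j+u_k^j,\qquad v_k^j=\lambda_jz_k^j,\quad u_k^j=\mathcal L_{\pi_k^j}z_k^j.
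\]
We have $c_{j,k}^2=\lambda_j\|z_k^j\|_2^2+\tau(\pi_k^j(z_k^j)^2)$. So for $y\in L_2^{sa}$,
\begin{equation}\label{uv}
|\tau(v_k^jy)|\le c_{j,k}\,\lambda_j^{1/2}\|y\|_2,\qquad|\tau(u_k^jy)|\le c_{j,k}\,\tau(\pi_k^jy^2)^{1/2}.
\end{equation}
By \eqref{weights} and \eqref{sumk}, $\tau(v_k^jh_k)\to0$ as $j\to-\infty$, and $\tau(u_k^jh_k)\to0$ as $j\to+\infty$. Therefore
\[
\tau(d_kh_k)=\sum_{j\in\mathbb Z}\tau(w_k^jh_k),\qquad w_k^j=v_k^{j+1}-v_k^j=u_k^j-u_k^{j+1}.
\]

Let $\Pi_k^j=\pi_k^j+\pi_k^{j+1}$ and $e=1_{[0,\lambda_{j+1}]}(\Pi_k^j)$. We pair $w_k^j$ with $eh_ke$ through its expression in $u$, and with $h_k-eh_ke$ through its expression in $v$. Note that
\[
\tau\big(\Pi_k^j(eh_ke)^2\big)\le\tau(\Pi_k^je\,h_k^2),\qquad\|h_k-eh_ke\|_2^2\le2\tau\big((1-e)h_k^2\big).
\]
Put $\psi_j(r)=\lambda_{j+1}r/(\lambda_{j+1}+r)$ and $\omega_k^j=\psi_j(\Pi_k^j)$. Since $\min\{r,\lambda_{j+1}\}\le2\psi_j(r)$, \eqref{uv} yields
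\begin{equation}\label{piece}
|\tau(w_k^jh_k)|\lesssim(c_{j,k}+c_{j+1,k})\,\tau(\omega_k^jh_k^2)^{1/2}\lesssim2^j(c_{j,k}^2+c_{j+1,k}^2)+2^{-j}\tau(\omega_k^jh_k^2).
\end{equation}

The function $\psi_j$ is operator monotone and operator concave, with $\psi_j(0)=0$. Hence
\[
P_{t_k}\omega_{k+1}^j\le\psi_j(P_{t_k}\Pi_{k+1}^j)\le\omega_k^j,
\]
so $\omega^j$ is excessive. By \eqref{parts}, \eqref{pot} and the relation $\Lambda_{k+1}=P_{t_k}^*\Lambda_k$,
\[
\sum_k\tau(\omega_k^jh_k^2)\le\sum_k\tau\big((\omega_k^j-P_{t_k}\omega_{k+1}^j)\Lambda_k\big)=\tau(\omega_1^j\Lambda_1).
\]
We have $\omega_1^j\le\lambda_{j+1}$ and $\tau(\omega_1^j)\lesssim\kappa_j+\kappa_{j+1}$. Cutting $\Lambda_1$ at the height $4^{j+1}$ gives
\[
2^{-j}\tau(\omega_1^j\Lambda_1)\lesssim2^j(\kappa_j+\kappa_{j+1})+2^{(j+1)(q-2)}\,\tau\big(\Lambda_11_{(4^{j+1},\infty)}(\Lambda_1)\big).
\]
Again because $q\ge3$, we have $\sum_{4^i<r}2^{i(q-2)}\le2r^{q/2-1}$. Summing \eqref{piece} over $j$ and $k$, and using \eqref{weights} and \eqref{sumk}, we conclude that
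\[
\sum_k|\tau(d_kh_k)|\lesssim\|X\|_p^p+\|\Lambda\|_{q/2}^{q/2}.
\]
Normalizing $\|X\|_p=\|\Lambda\|_{q/2}=1$ gives \eqref{goal}. \qed

\section{Estimates of $\alpha_q$ and $\beta_q$ where $2\le q<\infty$}\label{large}

Here $1<p\le2$ and $y\in L_q$. The class of sub-Markov semigroups is stable under taking adjoints, so it suffices to prove Theorem \ref{main1} for $\{P_t^*\}_{t>0}$.

\subsection{The estimate of $\beta_q$}
Suppose first that $q\ge3$, and put $\Theta_t=D_t^*\Delta_t^*$. Let $t_k=2^kt_0$, and let $\{\epsilon_k\}$ be a finite sequence of signs. By Lemma \ref{carl}(1), Theorem \ref{key} and \eqref{tb}, for every $x\in L_p$,
\[
\Big|\tau\Big(x\sum_k\epsilon_k\Theta_{t_k}y\Big)\Big|\le\sum_k|\tau(D_{t_k}^*y\,\Delta_{t_k}x)|\lesssim[x]_p\|y\|_q\lesssim q\|x\|_p\|y\|_q.
\]
Averaging over the signs, we get
\[
\Big\|\sum_k|\Theta_{t_k}y|^2\Big\|_{q/2}\le\mathbb E\Big\|\sum_k\epsilon_k\Theta_{t_k}y\Big\|_q^2\lesssim q^2\|y\|_q^2.
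\]
Integrating over $t_0\in[1,2]$ against $dt_0/t_0$ shows that $\{\Theta_ty\}_{t>0}$ has column norm $\lesssim q\|y\|_q$. Since $D_{4t}^*=4\Theta_t+\frac45D_{5t}^*$, iteration gives
\[
D_t^*=4\sum_{n\ge0}(4/5)^n\,\Theta_{(5/4)^nt/4}.
\]
The measure $dt/t$ is dilation invariant, so $\{D_t^*y\}_{t>0}$ also has column norm $\lesssim q\|y\|_q$. Applying this to $y^*$ as well, we obtain
\begin{equation}\label{betaq}
\|y\|_{q,P^*}\lesssim q\|y\|_q.
\end{equation}
For $q=2$ this is contained in Proposition \ref{weak}. For $2<q<3$ it follows by complex interpolation of the column spaces.

\subsection{The estimate of $\alpha_q$}
By \eqref{dual} and \eqref{tb}, for every $x\in L_p$,
\[
|\tau\big(x(y-\F^*y)\big)|\le20\,[x]_p\|y\|_{q,P^*}\lesssim q\|x\|_p\|y\|_{q,P^*}.
\]
Hence $\|y-\F^*y\|_q\lesssim q\|y\|_{q,P^*}$.

\section{Estimates of $\alpha_p$, $\widetilde\alpha_p$ and $\beta_p$ where $1\le p<2$}\label{small}

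\begin{proof}[Proof of Theorem \ref{main2}]
We may assume $[x]_p<\infty$. For $p\le3/2$, integrating the inequality of Theorem \ref{key} over $t_0\in[1,2]$ gives
\begin{equation}\label{cont}
\int_0^\infty|\tau(g_t\,\Delta_tx)|\frac{dt}t\lesssim[x]_p\|\Lambda\|_{q/2}^{1/2}
\end{equation}
for both Carleson families of Lemma \ref{carl}.

\subsubsection*{Step 1: The reverse inequality}
If $p\le3/2$, take $g_t=D_t^*y$ with $y\in L_1\cap\M$. Then \eqref{repr} and \eqref{cont} give
\[
|\tau\big((x-\F x)y\big)|\lesssim[x]_p\|y\|_q.
\]
If $3/2<p<2$, the same bound follows from \eqref{dual} and \eqref{betaq}. Thus in both cases
\begin{equation}\label{rev}
\|x-\F x\|_p\lesssim[x]_p.
\end{equation}

\subsubsection*{Step 2: The estimate for $K_{\delta,R}\,x$}
By \eqref{Kfac} and Lemma \ref{dense}(1), $\|K_{\delta,R}\,x\|_{p,P}$ is finite. By the Hahn-Banach theorem there is a linear form $\ell$ as in Lemma \ref{carl}(2) with $\ell(K_{\delta,R}\,x)=\|K_{\delta,R}\,x\|_{p,P}$. The form $\ell\circ D_\delta$ is bounded on $L_p$, so it commutes with the integral in \eqref{Kfac}. Hence
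\[
\|K_{\delta,R}\,x\|_{p,P}=20\int_\delta^R\tau(g_t\,\Delta_tx)\frac{dt}t\lesssim[x]_p.
\]
For $p\le3/2$ the last inequality is \eqref{cont}. For $3/2<p<2$ it follows by duality, along each dyadic sequence, from \eqref{dyad} and the last assertion of Lemma \ref{carl}(2).

\subsubsection*{Step 3: Iteration}
Put $x_0=x$. By Lemma \ref{dense}(2) we can choose operators $K_n$ of the form \eqref{K} so that $x_{n+1}=x_n-K_nx_n$ satisfies $[x_{n+1}]_p\le\frac12[x_n]_p$. By Step 2,
\[
K_nx_n=y_n+z_n,\qquad\|G_c(y_n)\|_p+\|G_r(z_n)\|_p\lesssim2^{-n}[x]_p.
\]
By \eqref{rev}, the series $z=\sum_n(z_n-\F z_n)$ converges in $L_p$. Then $\D z=\sum_n\D z_n$ in the row space, and $\D(x-z)=\sum_n\D y_n$ in the column space. Therefore
\[
\|x\|_{p,P}\le\|G_c(x-z)\|_p+\|G_r(z)\|_p\lesssim[x]_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For $1<p<2$, Theorem \ref{main2} and \eqref{tb} give
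\[
\|x-\F x\|_p\lesssim\|x\|_{p,P}\lesssim[x]_p\lesssim p'\|x\|_p.
\]
Exponents at least $2$ were treated in Section \ref{large}, and the optimality is \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mart}]
Apply Theorem \ref{main2} to the semigroup of Subsection \ref{BG}. By \eqref{model} this gives the first equivalence. The second is the noncommutative Khintchine inequality \cite{LP}.
\end{proof}

\begin{rem}
Let $\{T_t\}_{t>0}$ be a noncommutative symmetric diffusion semigroup and $1<p<\infty$. Define $G_c^T$ and $\|\cdot\|_{p,T}$ with $T_t$ in place of $P_t$. We have
\[
t\partial P_t=2\int_0^\infty\rho_t(s)\,s\partial_sT_s\,ds\quad\text{and}\quad\int_0^\infty\rho_t(s)\frac{dt}t=\frac1{2s},
\]
so $G_c(x)^2\le2G_c^T(x)^2$. Theorem \ref{main1} then gives $\|x-\F x\|_p\lesssim p\|x\|_{p,T}$. This order is optimal, because Poisson semigroups belong to the same class. We do not determine the order of the opposite inequality for $\|\cdot\|_{p,T}$, which was found in the commutative case in \cite{LaLL}.
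\end{rem}

\end{document}
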